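\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cQ{{\mathcal Q}}
\def\uu{{\underline u}}
\def\uw{{\underline w}}
\def\ux{{\underline x}}
\def\uy{{\underline y}}
\def\uz{{\underline z}}
\def\bv{{\mathbf v}}
\def\be{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\eps{\epsilon}
\def\om{\omega}
\def\Lam{\Lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\begin{document}
\title{Optimal Wegner bounds for an $N$-particle\\ tight binding model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N$ interacting particles on $\Z^d$ in an IID potential with an arbitrary
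marginal distribution, we prove a two-volume Wegner bound for every pair of boxes
that are disjoint modulo permutations of the particles. The bound is linear in each
volume, in $N$ and in the concentration function of the distribution. None of these
factors can be improved in general, and the disjointness condition is necessary.
As a consequence, the exponential localisation bound of Aizenman and Warzel holds
in the symmetrised distance. The proofs rest on a version of Stollmann's lemma that
needs no monotonicity in the individual variables.
\end{abstract}

\section{Introduction. The results}

The object of this paper is the Anderson tight binding model of $N$ particles on
$\Z^d$. Its Hamiltonian acts on $\phi\in\ell_2\big((\Z^d)^N\big)$ by
\begin{equation}\label{H}
H\phi(\ux)=K\phi(\ux)+g\sum_{j=1}^N V(x_j;\om)\,\phi(\ux),
\qquad \ux=(x_1,\ldots,x_N).
\end{equation}
Here $g>0$ and $K$ is non-random. The standard choice is $K=H^0+U$, where $H^0$ is
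the nearest-neighbour hopping operator and $U$ is an interaction potential. For
lattice points, $\|\cdot\|$ denotes the sup-norm. Wegner bounds concern the matrices
\begin{equation}\label{HL}
H_\Lam\phi(\ux)=K_\Lam\phi(\ux)+g\sum_{j=1}^N V(x_j;\om)\,\phi(\ux),
\qquad \ux\in\Lam,\quad\phi\in\C^\Lam,
\end{equation}
where $\Lam\subset(\Z^d)^N$ is finite and non-empty. We make two assumptions.

\medskip\noindent
(I) {\sl The variables $V(x;\om)$, $x\in\Z^d$, are real and IID. Their distribution
$\mu$ is arbitrary, and its concentration function is denoted by}
\begin{equation}\label{s}
s(\eps)=\sup_{a\in\R}\mu\big((a,a+\eps]\big),\qquad\eps>0.
\end{equation}

\noindent
(II) {\sl $K_\Lam$ is a non-random Hermitian matrix.}

\medskip
Thus any interaction, boundary condition or magnetic field is allowed. The
eigenvalues of $H_\Lam$, repeated according to multiplicity, are written as
$\lambda^{(k)}_\Lam$, $k=1,\ldots,|\Lam|$, and the spectrum as $\Sigma(H_\Lam)$.

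A \emph{box} is a product $\Lam=\Pi_1\Lam\times\cdots\times\Pi_N\Lam$ of
non-empty finite subsets of $\Z^d$, called its \emph{projections}. Their union is
$\Pi\Lam$. The main example is the cube
$\Lam_L(\uu)=\{\ux:\|\ux-\uu\|\le L\}$, with $L\ge0$ an integer.

We begin with the single-volume bound.

\begin{Thm}\label{T1}
For every finite $\Lam\subset(\Z^d)^N$, $E\in\R$ and $\eps>0$,
\begin{equation}\label{W1}
\E\,\#\big\{k:\ |\lambda^{(k)}_\Lam-E|<\eps\big\}
\le N\,|\Lam|\;s\Big(\frac{2\eps}{Ng}\Big).
\end{equation}
\end{Thm}

For bounded densities, estimates linear in $|\Lam|$ are known; see \cite{Ki,KN}.
In that case \eqref{W1} gives a constant independent of $N$.

Our main result is the two-volume bound. The random potential in \eqref{H} is
invariant under the permutations $\pi$ of the particles, so the relevant distance is
the symmetrised one,
\[
\rho_S(\ux,\uy)=\min_\pi\|\pi(\ux)-\uy\|.
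\]
We call two boxes \emph{$S$-disjoint} if $\pi(\Lam)\cap\Lam'=\emptyset$ for all
$\pi$. For cubes $\Lam_L(\uu)$ and $\Lam_L(\uu')$ this means that
$\rho_S(\uu,\uu')>2L$. A stronger property is \emph{partial separation}: some
projection of one box is disjoint from all projections of the other.

\begin{Thm}\label{T2}
Let $\Lam$ and $\Lam'$ be two $S$-disjoint boxes, or non-empty subsets of two such
boxes. Then for all $E\in\R$ and $\eps>0$,
\begin{equation}\label{W2E}
\E\,\#\big\{(k,k'):\ |\lambda^{(k)}_\Lam-\lambda^{(k')}_{\Lam'}-E|<\eps\big\}
\le N\,|\Lam|\,|\Lam'|\;s(2\eps/g).
\end{equation}
In particular,
\begin{equation}\label{W2}
\P\Big(\dist\big[\Sigma(H_\Lam),\Sigma(H_{\Lam'})\big]<\eps\Big)
\le N\,|\Lam|\,|\Lam'|\;s(2\eps/g).
\end{equation}
If a projection of the box $\Lam$ is disjoint from $\Pi\Lam'$, both bounds also hold
conditionally on $\{V(x),\,x\in\Pi\Lam'\}$. For $N=2$ this is always the case, up to
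an exchange of $\Lam$ and $\Lam'$.
\end{Thm}

When $\mu$ has no atoms, $s$ is continuous, and `$<\eps$' may be replaced by
`$\le\eps$' in both theorems.

Chulaevsky and Suhov \cite{CS08} proved a two-volume bound for $N=2$ and cubes with
$\rho_S(\uu,\uu')\ge8L$. It contains the volume $|\Pi\Lam|$ where \eqref{W2} has the
constant $2$. Klein and Nguyen \cite{KN} obtained a bound of the form \eqref{W2} for
every $N$, for bounded densities and partially separated boxes; see \cite{HK} for
the continuum. These proofs freeze one spectrum and move the other monotonically.

For $N\ge3$, distant boxes need not be partially separated. The cubes centred at
$(a,a,b)$ and $(a,b,b)$ depend on the same random variables, however large
$\|a-b\|$ is. Chulaevsky \cite{Ch10} treated such pairs, with
$\rho_S(\uu,\uu')>(4N-2)L$, under a regularity hypothesis on the sample mean of $V$
conditioned on the fluctuations. That hypothesis holds for Gaussian variables and
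for smooth densities bounded below on a compact supporting interval \cite{Ch13},
and it leads to bounds with additional powers of $L$. For instance, the bound in
\cite[Theorem 2.2]{CS17} is $CL^{(2N+1)d}\eps^{2/3}$; see also \cite{BM}. An extension
to more general potentials was anticipated in \cite{CS17}. Theorem \ref{T2} covers
all of them, including those with singular distributions.

The next statement shows that Theorem \ref{T2} is optimal: (a) concerns the
geometric condition, (b) the factor $|\Lam|\,|\Lam'|\,s(2\eps/g)$, and (c) the
factor $N$. Write $p(\eps)$ for the probability in \eqref{W2}.

\begin{Thm}\label{T3}
{\rm(a)} If the boxes $\Lam,\Lam'$ are not $S$-disjoint, then $p(\eps)=1$ for all
$g$ and all $\eps>\|K_\Lam\|+\|K_{\Lam'}\|$. Hence, if $\mu$ has no atoms, no bound
$p(\eps)\le C\,s(2\eps/g)$ holds with $C$ independent of $g$.

{\rm(b)} Let $\mu$ be uniform on $[0,1]$. There is $c_N>0$, depending only on $N$,
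such that for any boxes whose $2N$ projections are pairwise disjoint, and any
$K_\Lam,K_{\Lam'}$, one has $p(\eps)\ge c_N|\Lam|\,|\Lam'|\,s(2\eps/g)$ for some $g$
and $\eps$.

{\rm(c)} Let $g=1$. For every $N\ge5$ there are $S$-disjoint boxes $\Lam,\Lam'$,
matrices $K_\Lam,K_{\Lam'}$, a distribution $\mu$ with density at most $1$, and
$\eps>0$, such that
\[
p(\eps)\ge2^{-16}\,N\,|\Lam|\,|\Lam'|\;s(2\eps).
\]
\end{Thm}

Our last result is an application to localisation. Suppose that $K$ is bounded and
self-adjoint, with $K(\ux,\uy)=0$ for $\|\ux-\uy\|>1$. For a finite or infinite set
$\Theta\subset(\Z^d)^N$, let $H_\Theta=\one_\Theta H\one_\Theta$ act in
$\ell_2(\Theta)$. The eigenfunction correlator is
\[
\cQ_\Theta(\ux,\uy)=\sup_{|f|\le1}
\big|\langle\delta_\ux,f(H_\Theta)\delta_\uy\rangle\big|\le1,
\]
the supremum being over Borel functions. Its decay is usually established in the
Hausdorff distance $\rho_H(\ux,\uy)$ between the sets $\{x_1,\ldots,x_N\}$ and
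$\{y_1,\ldots,y_N\}$. This distance vanishes on the pair $(a,a,b)$, $(a,b,b)$, so such
bounds do not prevent a particle from tunnelling between remote occupied regions.

\begin{Thm}\label{T4}
Let $K$ be as above, and let $s(\eps)\le C_0\eps^\tau$ for some $\tau\in(0,1]$ and all
$\eps>0$. Suppose that for some $A,m>0$ and $\zeta\in(0,1]$,
\begin{equation}\label{locH}
\E\,\cQ_\Theta(\ux,\uy)\le A\exp\big(-m\,\rho_H(\ux,\uy)^\zeta\big),
\qquad\ux,\uy\in\Theta.
\end{equation}
Then, with $m'=\tau m/(64N)$,
\begin{equation}\label{locS}
\E\,\cQ_\Theta(\ux,\uy)\le A'\exp\big(-m'\rho_S(\ux,\uy)^\zeta\big),
\qquad\ux,\uy\in\Theta,
\end{equation}
where $A'$ depends only on $N,d,g,\|K\|,C_0,\tau,A,m,\zeta$.
\end{Thm}

Aizenman and Warzel \cite[Theorem 1.1]{AW} proved \eqref{locH}, with $\zeta=1$ and
$\Theta=(\Z^d)^N$, in the following setting. The operator $K$ is $-\Delta+U$, where
$U$ is a bounded, translation invariant, finite-range interaction given in terms of
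the occupation numbers. The distribution $\mu$ has all exponential moments and a
bounded density $\varrho$ satisfying
$\varrho(v)\le C\int_{-E_0}^{E_0}\varrho(v-u)\,du$ for some $C,E_0$. The coupling
constants lie in an open region, depending on $N$. This region includes strong
disorder for any given interaction, and weak interactions whenever the one-particle
model is completely localised in their sense. Aizenman and Warzel expected the same
decay in the symmetrised distance and left this open \cite[Sections 1.3 and 3]{AW}.
Theorem \ref{T4}, with $\tau=\zeta=1$, confirms it.

\begin{Cor}
Throughout the localisation region of {\rm\cite[Theorem 1.1]{AW}} there are
$A',m'>0$ such that, for all $\ux,\uy\in(\Z^d)^N$,
\[
\E\Big[\sup_{|f|\le1}\big|\langle\delta_\ux,f(H)\delta_\uy\rangle\big|\Big]
\le A'e^{-m'\rho_S(\ux,\uy)}.
\]
\end{Cor}

The distances in \cite{AW} are built from other norms, which affects only the
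constants. For $N\ge3$, the earlier bounds in $\rho_S$ on these correlators that we
know of are sub-exponential and need the hypothesis on the sample mean; see
\cite{CS17}.

Theorems \ref{T1} and \ref{T2} are proved in Section 2, Theorem \ref{T3} in
Section 3 and Theorem \ref{T4} in Section 4.

\section{A non-monotone Stollmann lemma. Proof of Theorems 1 and 2}

\subsection{The lemma and its use}

Stollmann's lemma \cite{St} applies to functions that increase in each variable. A
difference $\lambda^{(k)}_\Lam-\lambda^{(k')}_{\Lam'}$ need not have this property. We
therefore count all eigenvalues together, and replace monotonicity by a bound on the
degree of a determinant.

For a Hermitian matrix $A$, let $\nu(A)$ be the number of its strictly positive
eigenvalues. By the variational principle, $A\le A'$ implies $\nu(A)\le\nu(A')$. We
write $[x]_+=\max(x,0)$. The following fact belongs to the elementary theory of
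Hermitian pencils (cf.\ \cite{GLR}); we include a proof.

\begin{Lem}\label{pencil}
Let $A,D$ be Hermitian $m\times m$ matrices and $f(t)=\nu(A+tD)$. Then for any
$t_0<t_1<\cdots<t_n$,
\begin{equation}\label{var}
\sum_{i=1}^n\big[f(t_i)-f(t_{i-1})\big]_+\le\nu(D).
\end{equation}
\end{Lem}

\begin{proof}
Subtracting a small positive constant from $A$ makes all $A+t_iD$ invertible and
preserves the numbers $f(t_i)$. Subtracting next a sufficiently small positive
constant from $D$ preserves these properties and $\nu(D)$, and makes $D$ invertible.
We may thus assume that $q(t)=\det(A+tD)$ has degree $m$ and that $q(t_i)\ne0$.
Adjoin two more points $t_{-1}<t_0$ and $t_{n+1}>t_n$, not roots of $q$, so far out
that $f(t_{-1})=m-\nu(D)$ and $f(t_{n+1})=\nu(D)$.

The function $f$ is locally constant away from the roots of $q$. Let $t_*$ be a real
root and $r=\dim\ker(A+t_*D)$. By continuity of the eigenvalues, the values of $f$ on
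the two sides of $t_*$ differ by at most $r$. The multiplicity of $t_*$ is at least
$r$: in a basis whose first $r$ vectors span the kernel, the first $r$ columns of
$A+tD$ are divisible by $t-t_*$. Therefore
\[
\sum_{i=0}^{n+1}\big|f(t_i)-f(t_{i-1})\big|\le m,\qquad
\sum_{i=0}^{n+1}\big(f(t_i)-f(t_{i-1})\big)=2\nu(D)-m.
\]
Adding these relations and dividing by $2$ gives \eqref{var}.
\end{proof}

\begin{Lem}\label{main}
Let $B(\bv)=B_0+\sum_{j=1}^pv_jD_j$, $\bv\in\R^p$, where $B_0,D_1,\ldots,D_p$ are
Hermitian matrices and $D_1+\cdots+D_p\ge c$ for a constant $c>0$. Then for every
open interval $I$ of length $\eps$,
\begin{equation}\label{St}
\int_{\R^p}\tr\one_I\big(B(\bv)\big)\,d\mu^{\otimes p}(\bv)
\le s(\eps/c)\sum_{j=1}^p\nu(D_j).
\end{equation}
\end{Lem}

\begin{proof}
We first show that for any Hermitian $A,D$ and any $\delta>0$, the function
$f(t)=\nu(A+tD)$ satisfies
\begin{equation}\label{one}
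\int_\R\big(f(t+\delta)-f(t)\big)\,d\mu(t)\le\nu(D)\,s(\delta).
\end{equation}
Let $\varphi(t)$ be the maximum of the sums in \eqref{var} over all $n\ge0$ and all
$t_0<\cdots<t_n=t$. By Lemma \ref{pencil}, $\varphi$ takes values in
$\{0,\ldots,\nu(D)\}$. Appending a point $t'>t$ shows that
$\varphi(t')\ge\varphi(t)+[f(t')-f(t)]_+$. Hence $\varphi$ is non-decreasing, and
\[
f(t+\delta)-f(t)\le\varphi(t+\delta)-\varphi(t)
=\sum_{k=1}^{\nu(D)}\one\big\{\varphi(t)<k\le\varphi(t+\delta)\big\}.
\]
Each set on the right is either empty or a half-open interval of length $\delta$.
Its measure is at most $s(\delta)$. For $(a,a+\delta]$ this is \eqref{s}, and
$[a,a+\delta)$ is an increasing union of closed intervals shorter than $\delta$. This
proves \eqref{one}.

Now let $I=(a,b)$ and $\delta=\eps/c$. Let $\be_1,\ldots,\be_p$ be the standard basis,
and put $\bv^{(j)}=\bv+\delta(\be_1+\cdots+\be_j)$, with $\bv^{(0)}=\bv$. By
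hypothesis, $B(\bv^{(p)})-b\ge B(\bv)-a$. Consequently,
\begin{align*}
\tr\one_I\big(B(\bv)\big)
&\le\nu\big(B(\bv)-a\big)-\nu\big(B(\bv)-b\big)\\
&\le\sum_{j=1}^p\Big(\nu\big(B(\bv^{(j)})-b\big)-\nu\big(B(\bv^{(j-1)})-b\big)\Big).
\end{align*}
The $j$-th summand equals $\nu(A_j+(v_j+\delta)D_j)-\nu(A_j+v_jD_j)$, where $A_j$
does not depend on $v_j$. Integrate it first over $v_j$, using \eqref{one}, and then
over the other variables. Summation over $j$ gives \eqref{St}.
\end{proof}

\begin{Rem}
Trading a shift of energy for a shift of all the variables is Wegner's idea
\cite{We}. Shifting them one at a time is as in \cite{St}, and it was combined with
spectral shift bounds, in the monotone case, in \cite{HKNSV}. For sign-indefinite
$D_j$, the closest result is the abstract Wegner estimate of Veseli\'c \cite{Ve}. It
also starts from a positive combination of the $D_j$, but it integrates by parts and
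so requires a density of bounded variation. Determinants have been used for
non-monotone models in fractional moment estimates; see \cite{ETV}, and also
\cite{ESS}.
\end{Rem}

\subsection{Proof of Theorems 1 and 2}

For $u\in\Z^d$ and $G\subset\Z^d$, introduce the occupation numbers
\[
n_u(\ux)=\#\{j:\ x_j=u\},\qquad n_G(\ux)=\sum_{u\in G}n_u(\ux).
\]
Regarding them as multiplication operators, we have
$H_\Lam=K_\Lam+g\sum_uV(u)\,n_u$.

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{main} to $I=(E-\eps,E+\eps)$, $B_0=K_\Lam$ and $D_u=gn_u$, where $u$
runs over the sites occupied by some $\ux\in\Lam$. Here $\sum_uD_u=gN$ and
$\sum_u\nu(D_u)\le\sum_u\tr n_u=N|\Lam|$.
\end{proof}

For Theorem \ref{T2} we look for a region in which one box has more particles than
the other. This idea is due to Chulaevsky \cite{Ch10}, whose argument needs the
number of particles in the region to be constant on each box. For Lemma \ref{main}
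an inequality is enough, and this is available for all $S$-disjoint boxes.

\begin{Lem}\label{geom}
If the boxes $\Lam$ and $\Lam'$ are $S$-disjoint, there is a finite set
$G\subset\Z^d$ such that
\begin{equation}\label{excess}
n_G(\ux)-n_G(\uy)\ge1\qquad\text{for all }\ux\in\Lam,\ \uy\in\Lam'.
\end{equation}
If moreover $N=2$, the boxes are partially separated.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{T2}]
Take any finite set $G$ satisfying \eqref{excess}. It exists by Lemma \ref{geom},
since \eqref{excess} is inherited by subsets. On $\C^{\Lam\times\Lam'}$ consider the
matrix
\[
B=H_\Lam\otimes1-1\otimes H_{\Lam'}.
\]
Its eigenvalues are the differences $\lambda^{(k)}_\Lam-\lambda^{(k')}_{\Lam'}$.
Condition on the values $V(u)$, $u\notin G$. Then $B=B_0+\sum_{u\in G}V(u)D_u$, where
$B_0$ is fixed and $D_u$ is multiplication by the function
\[
(\ux,\uy)\mapsto g\big(n_u(\ux)-n_u(\uy)\big).
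\]
By \eqref{excess}, $\sum_{u\in G}D_u\ge g$. A configuration occupies at most $N$
sites, so
\[
\sum_{u\in G}\nu(D_u)=\sum_{\ux\in\Lam}\sum_{\uy\in\Lam'}
\#\big\{u\in G:\ n_u(\ux)>n_u(\uy)\big\}\le N|\Lam|\,|\Lam'|.
\]
Lemma \ref{main}, with $I=(E-\eps,E+\eps)$, gives \eqref{W2E} conditionally on
$\{V(u),\,u\notin G\}$, and hence unconditionally. The bound \eqref{W2} follows from
the case $E=0$ by Markov's inequality.

If $\Pi_j\Lam\cap\Pi\Lam'=\emptyset$, we can take $G=\Pi_j\Lam$. The variables $V(u)$,
$u\in\Pi\Lam'$, are then among those on which we have conditioned, and the
conditional bounds follow. The assertion about $N=2$ is the second part of Lemma
\ref{geom}.
\end{proof}

\subsection{Proof of Lemma \ref{geom}}

Form a bipartite graph on two copies of $\{1,\ldots,N\}$, joining $j$ to $k$ when
$\Pi_j\Lam\cap\Pi_k\Lam'\ne\emptyset$. Suppose it has a perfect matching. Choosing a
point in each of the $N$ matched intersections, we get a configuration in $\Lam$ with
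a permutation in $\Lam'$, which is excluded. So there is no perfect matching. By
Hall's marriage theorem \cite{Ha}, there is then a subset $J$ of the first copy whose
set of neighbours $J'$ satisfies $|J'|<|J|$.

Put $G=\bigcup_{j\in J}\Pi_j\Lam$. If $\ux\in\Lam$, then $x_j\in G$ for all $j\in J$,
so $n_G(\ux)\ge|J|$. If $\uy\in\Lam'$ and $y_k\in G$, then $k\in J'$, so
$n_G(\uy)\le|J'|$. This proves \eqref{excess}.

Let $N=2$. If $|J|=1$, then $J'=\emptyset$, and a projection of $\Lam$ is disjoint
from $\Pi\Lam'$. If $|J|=2$, there is $k\notin J'$, and $\Pi_k\Lam'$ is disjoint from
$\Pi\Lam$. \qed

\section{Lower bounds. Proof of Theorem 3}

\subsection{The geometric condition and the volumes}

Put $\kappa=\|K_\Lam\|+\|K_{\Lam'}\|$ and
$\xi_{\ux,\uy}=\sum_jV(x_j)-\sum_jV(y_j)$. Adding a Hermitian matrix moves each
eigenvalue by at most the norm of that matrix. Hence
\begin{equation}\label{Weyl}
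\dist\big[\Sigma(H_\Lam),\Sigma(H_{\Lam'})\big]
\le\kappa+g\min_{\ux\in\Lam,\,\uy\in\Lam'}|\xi_{\ux,\uy}|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(a)}]
If the boxes are not $S$-disjoint, the minimum in \eqref{Weyl} is identically zero.
On the other hand, if $\mu$ has no atoms, then $s(2\eps/g)\to0$ as $g\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(b)}]
All the variables $\xi_{\ux,\uy}$ have the same continuous density $f_N$, which
depends only on $N$, and $f_N(0)>0$. Different pairs $(\ux,\uy)$ give linear forms in
$V$ with different supports. Any two of these forms are thus linearly independent
and have a bounded joint density. By inclusion--exclusion,
\[
\P\big(\min|\xi_{\ux,\uy}|<\delta\big)=2\delta f_N(0)\,|\Lam|\,|\Lam'|+o(\delta),
\qquad\delta\to0.
\]
Fix $\delta>0$ for which this is at least $\delta f_N(0)|\Lam|\,|\Lam'|$. Take
$g>\kappa/\delta$ and $\eps=2g\delta$. Then $s(2\eps/g)\le4\delta$, and \eqref{Weyl}
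gives the assertion with $c_N=f_N(0)/4$.
\end{proof}

\subsection{The number of particles}

In the example below, the potential occasionally takes a large value, confined to
an interval of length of order $1/N$. When this happens at two suitable sites, a
fixed proportion of all the eigenvalue differences become almost independent of the
remaining variables. These differences then have density of order $N$.

Let $p\ge2$. On $(\C^2)^{\otimes p}$, let $X_k$ and $P_k$ act on the $k$-th factor as
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$, respectively. Put
$Y_l=\prod_{k\ne l}X_k$. For $T>0$, $v=(v_0,\ldots,v_p)$ and $w=(w_1,\ldots,w_p)$,
define
\begin{equation}\label{h}
h(v,w)=T\sum_{l=1}^pY_l+\sum_{k=1}^pw_kX_k
+\sum_{k=1}^p\big(v_0(1-P_k)+v_kP_k\big).
\end{equation}
In what follows, `$k\ne i$' means $k\in\{1,\ldots,p\}\setminus\{i\}$.

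\begin{Lem}\label{star}
Given $p\ge2$ and $\delta>0$, there are $T,R>1$ with the following property. Let
$w\in[0,1]^p$ and $1\le i\le p$. Suppose that $v_i\in[R,R+1]$ and that the other
components of $v$ lie in $[0,1]$. Let $\sigma_k=\pm1$, $k\ne i$, be signs with product
$1$, and set
\[
\gamma=T+\sum_{k\ne i}\Big(w_k\sigma_k+\frac{v_0+v_k}2\Big).
\]
Then both $\gamma+v_0$ and $\gamma+v_i$ are at distance less than $\delta$ from
$\Sigma(h(v,w))$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(c)}]
Let $p=\lfloor(N-1)/2\rfloor$, so that $p\ge2$ and $p\ge N/4$. Choose distinct sites
$a_0,\ldots,a_p,b_0,\ldots,b_p$, and set
\[
\Gamma=\prod_{k=1}^p\{a_0,a_k\}\times\prod_{k=1}^p\{b_0,b_k\},\qquad
\Lam=\{a_0\}\times\Gamma,\qquad\Lam'=\{b_0\}\times\Gamma.
\]
For even $N$, append to both boxes a factor consisting of one new site. This shifts
both spectra by the same amount, and we ignore it. The boxes are $S$-disjoint,
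because the number of particles in $\{a_0,\ldots,a_p\}$ is $p+1$ on $\Lam$ and $p$ on
$\Lam'$. Also, $|\Lam|\,|\Lam'|=2^{4p}$.

Put $\eps=2^{-4p}/(4p)$, and take $T,R$ from Lemma \ref{star} with $\delta=\eps/8$.
Let $\mu$ be Lebesgue measure on $[0,1-1/p]\cup[R,R+1/p]$. Define
$w^1,\ldots,w^4\in[0,1]^p$ by $w^r_k=2^{(r-1)p+k-1}\eps$. Write $v^a=(V(a_k))_{k=0}^p$
and $v^b=(V(b_k))_{k=0}^p$. The last sum in \eqref{h}, with $v=v^a$, is the potential
energy of $p$ particles in $\prod_k\{a_0,a_k\}$, and similarly for $v^b$. Hence the
matrices
\begin{align*}
H_\Lam&=V(a_0)+h(v^a,w^1)\otimes1+1\otimes h(v^b,w^2),\\
H_{\Lam'}&=V(b_0)+h(v^a,w^3)\otimes1+1\otimes h(v^b,w^4)
\end{align*}
are of the form \eqref{HL}, with $g=1$.

For $1\le i,j\le p$, let $\mathcal E_{ij}$ be the event that $V(a_i),V(b_j)\ge R$,
while the other $2p$ components of $v^a$ and $v^b$ lie in $[0,1]$. These events are
disjoint, and their total probability is $(1-1/p)^{2p}\ge1/16$.

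On $\mathcal E_{ij}$, apply Lemma \ref{star} to the four matrices $h$, with
admissible sign vectors $\sigma^1,\ldots,\sigma^4$. Denote the corresponding numbers
$\gamma$ by $\gamma_1,\ldots,\gamma_4$. Then $H_\Lam$ and $H_{\Lam'}$ have eigenvalues
within $2\delta$ of
\begin{align*}
&V(a_0)+\big(\gamma_1+V(a_i)\big)+\big(\gamma_2+V(b_0)\big)\quad\text{and}\\
&V(b_0)+\big(\gamma_3+V(a_0)\big)+\big(\gamma_4+V(b_j)\big),
\end{align*}
respectively. The difference of these two numbers is $V(a_i)-V(b_j)+\theta$, where
\[
\theta=\sum_{k\ne i}\big(w^1_k\sigma^1_k-w^3_k\sigma^3_k\big)
+\sum_{k\ne j}\big(w^2_k\sigma^2_k-w^4_k\sigma^4_k\big)
\]
is non-random. So the spectra are at distance less than $\eps$ as soon as
$|V(a_i)-V(b_j)+\theta|<\eps/2$ for some choice of the signs.

There are $2^{4(p-2)}=2^{-8}|\Lam|\,|\Lam'|$ choices. The numbers $w^r_k/\eps$ are
distinct powers of $2$, so different choices give values of $\theta$ at least $2\eps$
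apart. Moreover, $|\theta|<2^{4p}\eps=1/(4p)$. The intervals of length $\eps$ centred
at the points $-\theta$ are therefore disjoint and lie in $[-1/(2p),1/(2p)]$. Given
$\mathcal E_{ij}$, the variable $V(a_i)-V(b_j)$ has density $p\,[1-p|t|]_+$, which is
at least $p/2$ on that segment. Consequently,
\[
\P\Big(\dist\big[\Sigma(H_\Lam),\Sigma(H_{\Lam'})\big]<\eps\Big)
\ge\frac1{16}\cdot2^{-8}|\Lam|\,|\Lam'|\cdot\frac{p\,\eps}2.
\]
Since $p\ge N/4$ and $s(2\eps)\le2\eps$, the assertion follows.
\end{proof}

\subsection{Proof of Lemma \ref{star}}

We use a standard perturbation bound twice. Let $A$ be Hermitian, $P$ an orthogonal
projection and $t\ne0$. If $\lambda$ is an eigenvalue of the compression $PAP$ on
$\Ran P$, then
\begin{equation}\label{pert}
\dist\big[\Sigma\big(A+t(1-P)\big),\lambda\big]\le2\|A\|^2/|t|.
\end{equation}
To check this, let $\psi\in\Ran P$ be a corresponding unit eigenvector, and put
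$\chi=(1-P)A\psi$. The vector $\psi-\chi/t$ has norm at least $1$, and
$A+t(1-P)-\lambda$ maps it to $-(A-\lambda)\chi/t$.

On the tensor product of the factors $k\ne i$, consider
\[
A_1=\sum_{k\ne i}\Big(w_kX_k+\frac{v_0+v_k}2+(v_k-v_0)\big(P_k-\tfrac12\big)\Big),
\qquad\|A_1\|\le2p.
\]
Let $P=(1+Y_i)/2$. For $k\ne i$, the operator $Y_i$ commutes with $X_k$ and
anticommutes with $P_k-\frac12$. In particular, $P(P_k-\frac12)P=0$. The joint
eigenvector of the $X_k$ with eigenvalues $\sigma_k$ lies in $\Ran P$, since
$\prod\sigma_k=1$. It is thus an eigenvector of $PA_1P$ with eigenvalue $\gamma-T$. As
$A_1+TY_i=T+A_1-2T(1-P)$, the bound \eqref{pert} shows that $A_1+TY_i$ has an
eigenvalue $\lambda$ with $|\lambda-\gamma|\le4p^2/T$. Fix $T>1$ so that
$4p^2/T<\delta/2$.

Next, write $h(v,w)=A_2+RP_i$, where $\|A_2\|\le p(T+2)$. Compression to
$\Ran(1-P_i)$ or to $\Ran P_i$ annihilates every term containing $X_i$, namely
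$w_iX_i$ and $TY_l$ for $l\ne i$. The two compressions of $A_2$ are therefore
\[
A_1+TY_i+v_0\qquad\text{and}\qquad A_1+TY_i+v_i-R.
\]
Apply \eqref{pert} to $h=A_2+RP_i$ and to $h-R=A_2-R(1-P_i)$. We find that both
$\lambda+v_0$ and $\lambda+v_i$ lie within $2p^2(T+2)^2/R$ of $\Sigma(h)$. For large
$R$ this is less than $\delta/2$. \qed

\section{The symmetrised distance. Proof of Theorem 4}

As in the variable-energy multi-scale analysis \cite{DK,GK}, we use the fact that no
energy can be resonant with two boxes whose spectra are separated. The non-resonant
energies are handled by the following deterministic estimate. For a finite
$\Lam\subset\Theta$, we take $K_\Lam=\one_\Lam K\one_\Lam$, and denote by
$\partial\Lam$ the set of points of $\Theta\setminus\Lam$ at distance $1$ from $\Lam$.

\begin{Lem}\label{nonres}
Let $\ux\in\Lam$, $\eps>0$ and $F=\{E\in\R:\dist[\Sigma(H_\Lam),E]\ge\eps\}$. Then
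\[
\big\|\one_F(H_\Theta)\delta_\ux\big\|^2
\le\frac{\|K\|}\eps\sum_{\uz\in\partial\Lam}\cQ_\Theta(\ux,\uz).
\]
\end{Lem}

\begin{proof}
Define $\alpha(E)\in\C^\Lam$ as $(H_\Lam-E)^{-1}\delta_\ux$ for $E\in F$, and as $0$
otherwise. Then $\|\alpha(E)\|\le1/\eps$, the function $E\alpha(E)$ is bounded, and
\begin{equation}\label{alpha}
(H_\Lam-E)\alpha(E)=\one_F(E)\delta_\ux.
\end{equation}
For each $\uw\in\Lam$,
\[
H_\Theta\delta_\uw=\sum_{\uw'\in\Lam}H_\Lam(\uw',\uw)\delta_{\uw'}
+\sum_{\uz\in\partial\Lam}K(\uz,\uw)\delta_\uz.
\]
Let $\alpha_\uw$ be the $\uw$-th component of $\alpha$. Apply the operator
$\alpha_\uw(H_\Theta)$ to this identity and sum over $\uw$. In view of \eqref{alpha},
the result is
\[
\one_F(H_\Theta)\delta_\ux=-\sum_{\uz\in\partial\Lam}\beta_\uz(H_\Theta)\delta_\uz,
\qquad\beta_\uz(E)=\sum_{\uw\in\Lam}K(\uz,\uw)\alpha_\uw(E).
\]
Here $|\beta_\uz|\le\|K\|/\eps$. It remains to take the scalar product with
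$\delta_\ux$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $\rho=\rho_S(\ux,\uy)$. Since $\cQ_\Theta\le1$, we may assume that $\rho\ge12N$.
Let $\ell$ be the largest integer with $2N(2\ell+1)<\rho$. Then
$\ell\ge\rho/(4N)-3/2\ge\rho/(8N)$.

Let $W\subset\Z^d$ be the union of the cubes of radius $\ell$ centred at
$x_1,\ldots,x_N$. Regard sites at sup-distance $1$ as adjacent, and let $W_j$ be the
connected component of $W$ containing $x_j$. Its diameter is less than $N(2\ell+1)$.
Construct $W'_1,\ldots,W'_N$ from $\uy$ in the same way. The boxes $\prod_jW_j$ and
$\prod_jW'_j$ are $S$-disjoint, for otherwise $\rho\le2N(2\ell+1)$. Thus Theorem
\ref{T2} applies to the sets
\[
\Lam=\Theta\cap\prod_jW_j,\qquad\Lam'=\Theta\cap\prod_jW'_j.
\]
Each of them has at most $M=N^N(2\ell+1)^{Nd}$ points, and each of $\partial\Lam$,
$\partial\Lam'$ has at most $3^{Nd}M$.

If $\uz\in\partial\Lam$, then some $z_j$ lies outside $W_j$ and is adjacent to it.
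Hence $z_j\notin W$, and so $\rho_H(\ux,\uz)>\ell$. Similarly, $\rho_H(\uy,\uz)>\ell$
for $\uz\in\partial\Lam'$. Let $F$ and $F'$ be the sets of Lemma \ref{nonres} for
$\Lam$ and $\Lam'$. That lemma, \eqref{locH} and the Cauchy--Schwarz inequality give
\begin{equation}\label{FF}
\E\big\|\one_F(H_\Theta)\delta_\ux\big\|+\E\big\|\one_{F'}(H_\Theta)\delta_\uy\big\|
\le2\Big(3^{Nd}MA\,\|K\|\,\eps^{-1}e^{-m\ell^\zeta}\Big)^{1/2}.
\end{equation}

If $\dist[\Sigma(H_\Lam),\Sigma(H_{\Lam'})]\ge2\eps$, then $\R\setminus F\subset F'$.
Writing $f=f\one_F+f\one_{\R\setminus F}$, we obtain on this event
\[
\cQ_\Theta(\ux,\uy)\le\big\|\one_F(H_\Theta)\delta_\ux\big\|
+\big\|\one_{F'}(H_\Theta)\delta_\uy\big\|.
\]
On the complementary event we use $\cQ_\Theta\le1$. By \eqref{W2} and \eqref{FF},
\begin{equation}\label{transfer}
\E\,\cQ_\Theta(\ux,\uy)\le NM^2s(4\eps/g)
+2\Big(3^{Nd}MA\,\|K\|\,\eps^{-1}e^{-m\ell^\zeta}\Big)^{1/2}.
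\end{equation}
Choose $\eps=e^{-m\ell^\zeta/2}$. The right side of \eqref{transfer} is then at most
$CM^2e^{-\tau m\ell^\zeta/4}\le A'e^{-\tau m\ell^\zeta/8}$, with $C$ and $A'$
depending only on the parameters listed in the theorem. Since
$\ell^\zeta\ge\rho^\zeta/(8N)$, this is \eqref{locS}.
\end{proof}

\section{Concluding remarks}

\textbf{1.} The proof of Lemma \ref{main} integrates over one variable at a time.
Theorems \ref{T1}, \ref{T2} and \ref{T4} therefore hold for any random field $V$,
provided that $s$ is an almost sure bound on the concentration function of each
$V(x)$ given all the other values.

\smallskip\noindent
\textbf{2.} Bosons and fermions are covered by Theorem \ref{T2}. Indeed, the
symmetric or antisymmetric subspace of $\ell_2\big(\bigcup_\pi\pi(\Lam)\big)$ has an
orthonormal basis labelled by a subset of $\Lam$, in which a permutation invariant
Hamiltonian takes the form \eqref{HL}.

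\smallskip\noindent
\textbf{3.} Lemma \ref{main} also applies to one particle in an alloy-type potential
$\sum_kV(k)u(x-k)$, where $u$ has finite support, may change sign, and satisfies
$\bar u=\sum_xu(x)>0$. Taking $D_k=u(\cdot-k)$ on a finite set $\Lam\subset\Z^d$, we
find that the mean number of eigenvalues in an open interval $I$ is at most
$\#\{u>0\}\,|\Lam|\,s(|I|/\bar u)$. This extends the volume-linear estimate of
\cite{Ve} from densities of bounded variation to all distributions.

\smallskip\noindent
\textbf{4.} Two limitations should be noted. If $\mu$ has an atom, $s$ is bounded
away from zero, and \eqref{W2} carries no information for large boxes. In particular,
we obtain nothing about localisation for Bernoulli potentials. Further, the example
in Theorem \ref{T3}(c) uses the freedom to choose both the boxes and the matrices
$K_\Lam$. We have not determined the best dependence on $N$ in the narrower class of
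cubes with $K=H^0+U$.

\end{document}
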